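\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Mean-field Langevin System without Convexity or Smallness,\\ and Near-Optimality of Deep Neural Networks}}
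\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean-field Langevin system of Hu, Kazeykina and Ren is a gradient flow for entropy-regularized relaxed optimal control. Its global convergence is known under convexity or smallness conditions. We remove both. For every noise level and every horizon, each solution converges to an invariant measure if the coefficients are analytic in the state variable. For generic terminal costs the convergence is exponential, and analyticity is not needed. We show that the limit can fail to be the optimal control, whatever the noise, the weight decay and the horizon. Nevertheless, for deep residual networks with input injection, the limiting risk tends to the Bayes risk as the weight decay tends to zero, from every initialization and at any fixed horizon.
\end{abstract}

\paragraph*{Keywords:} Mean-Field Langevin Dynamics, {\L}ojasiewicz Inequality, Residual Networks
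\paragraph*{MSC:} 60H30, 35B40, 68T07

\section{Introduction}

We are interested in the regularized relaxed control problem
\begin{equation}\label{eq:problem}
\inf_\nu V^\sigma(\nu),\qquad V^\sigma(\nu):=\E\Big[\int_0^T\!\!\int L(t,X_t,a,Z)\,\nu_t(da)dt+G(X_T,Z)\Big]+\frac{\sigma^2}{2}\int_0^T\Ent(\nu_t)dt,
\end{equation}
where $Z$ is a random datum and
\begin{equation}\label{eq:X}
X_t=X_0+\int_0^t\!\!\int\phi(r,X_r,a,Z)\,\nu_r(da)dr .
\end{equation}
If $t$ is read as depth and $\nu_t$ as the law of the weights of a layer, this is the training problem for an infinitely deep and wide residual network.

Hu, Kazeykina and Ren \cite{HKR} proposed to solve \eqref{eq:problem} with a family of Langevin diffusions, one for each $t$, coupled through their laws. They proved convergence to the optimal control in two cases. The first is a convex case in which $\phi$ does not depend on $x$ \cite[Theorem 3.8]{HKR}. The second requires the horizon to be small compared with a contraction constant \cite[Theorem 3.11, Corollary 3.14]{HKR}. In their application to neural networks, $T$ is accordingly shrunk together with $\sigma$.

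Later results of global convergence to the optimum keep a condition of one of these two kinds; see \cite{JSS,CKR} and, for a constrained version of the flow, \cite{Han}. For arbitrary $\sigma$, Daudin and Delarue \cite{DD} obtained a Polyak--{\L}ojasiewicz inequality for an open dense set of data, valid near the optimal control. Local results for single mean-field equations are in \cite{MR}. Convergence to a critical point by the method of {\L}ojasiewicz and Simon \cite{Loj,Sim} was proved by Isobe \cite{Iso} for a continuous-depth model without noise, and by Choi, Jeong and Seo \cite{CJS} for pair interactions on the torus.

Whether the limit has small risk is a separate question. For deep mean-field networks the answer is positive if one assumes that the flow converges to a measure with large support \cite{Lu,Ding}, or that the initial risk is small \cite{BPV}. The gap between such local statements and a global one is pointed out as an open problem, for transformers, in \cite{HL}. A global bound for networks of finite depth, in the standard and tangent-kernel scalings, is given in \cite{Tsi}.

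One would like to prove that, for all $\sigma$ and $T$, the system converges to the optimal control from every initial law. We show that this statement is false, and that its two main consequences are true.
\begin{itemize}
\item \emph{The system converges.} For all $\sigma,T>0$ and all initial laws with a second moment, the solution converges to an invariant measure, at an algebraic rate or better, if the coefficients are analytic in $x$ (Theorem \ref{thm:analytic}). Neither the analyticity nor the form of the rate can be improved in general. For generic terminal costs all solutions converge exponentially, without analyticity (Theorem \ref{thm:generic}).
\item \emph{The limit has nearly minimal risk.} For residual networks with input injection and weight decay $\lambda$, the limiting risk tends to the Bayes risk as $\lambda\to0$, for any fixed $T$ and uniformly for bounded $\sigma$. On a finite sample the limiting squared error is $O(\lambda(1+\sigma^2\log(1/\lambda)))$ (Theorem \ref{thm:NN}).
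\item \emph{The limit need not be optimal.} For every $\sigma,\lambda,T$, a network trained on a single data point can have arbitrarily many non-optimal limits (Theorem \ref{thm:counter}).
\end{itemize}

To prove convergence we compare a control with the Gibbs measure that it generates, an idea from the convex theory \cite{NWS,Chi}. This reduces the {\L}ojasiewicz inequality to a Fredholm problem on a space of potentials, to which Simon's reduction applies. The risk bound comes from the conservation of the Hamiltonian along the layers of an invariant measure. This classical law, used for deep networks with another purpose in \cite{JK}, lets us bound the gradient in the last layer by the average regularization cost of all layers.

Section \ref{sec:prelim} sets up the problem, Section \ref{sec:main} states the convergence theorems, and Section \ref{sec:NN} states the results on neural networks. The proofs occupy Sections \ref{sec:well}--\ref{sec:proofNN}.

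\section{Preliminaries}\label{sec:prelim}

\subsection{Regularized Relaxed Optimal Control}

Fix $T,\sigma>0$ and put $\tau:=\sigma^2/2$. The datum $Z$ takes values in a measurable space $\cZ$, and $X_0\in\R^d$ is a bounded measurable function of $Z$. We split the control variable as $a=(\beta,w)\in\R^{m_1}\times\R^{m_2}=\R^m$, where either block may be absent, and take
\[
\phi=\phi_0(t,x,w,z)+\phi_1(t,x,w,z)\beta,\qquad L=\lambda|\beta|^2+U(t,w)+L_0(t,x,w,z),\qquad\lambda>0 .
\]
The block $\beta$ allows us to treat networks whose outer weights are not truncated. Controls belong to
\[
\cV_2:=\Big\{\nu=\nu_t(da)dt:\ \nu_t\in\mathcal P(\R^m),\ \ \mm(\nu):=\int|a|^2d\nu<\infty\Big\}.
\]
Let $\gamma_t$ be the probability measure with density proportional to $\exp(-(\lambda|\beta|^2+U(t,w))/\tau)$. Up to an additive constant, $V^\sigma$ equals
\[
F(\nu):=J(\nu)+\tau\Ent(\nu|\gamma),\qquad J(\nu):=\E\Big[\int L_0(t,X_t,w,Z)\,d\nu+G(X_T,Z)\Big].
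\]
Here $\Ent(\nu|\nu')=\int_0^T\Ent(\nu_t|\nu'_t)dt$ is the relative entropy, and $\Ent(\nu_t)$ is the entropy relative to Lebesgue measure.

\subsection{System of Mean-Field Langevin Equations}

Put $H_0:=L_0+p\cdot\phi$. The adjoint process and the potential of a control $\nu$ are
\begin{equation}\label{eq:P}
P_t=\nabla_xG(X_T,Z)+\int_t^T\!\!\int\nabla_xH_0(r,X_r,a,P_r,Z)\,\nu_r(da)dr,\quad
h[\nu](t,a):=\E H_0(t,X_t,a,P_t,Z).
\end{equation}
In this notation the system of \cite{HKR} is
\begin{equation}\label{eq:system}
d\Theta^s_t=b^s_t(\Theta^s_t)ds+\sigma dW_s,\qquad b^s_t:=-\nabla_a\big(\lambda|\beta|^2+U+h[\nu^s]\big)(t,\cdot),\qquad\nu^s_t={\rm Law}(\Theta^s_t).
\end{equation}
A solution is a Borel flow $(\nu^s)_{s\ge0}$ in $\cV_2$, with $\mm(\nu^s)$ locally bounded, which satisfies \eqref{eq:system} for a.e.\ $t$. For a potential $h$ and a control $\nu$ we define
\[
\mu(h)_t:=\frac{e^{-h(t,\cdot)/\tau}\gamma_t}{\cN_t(h)},\qquad\hat\nu:=\mu(h[\nu]),\qquad\cI(\nu):=\tau^2\int\Big|\nabla_a\log\frac{\nu}{\hat\nu}\Big|^2d\nu,
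\]
where $\cN_t(h)$ is the normalizing constant. We call $\nu$ an \emph{equilibrium} if $\nu=\hat\nu$.

\subsection{Notation}

On $\cV_2$ we use the distance $\cW(\nu,\nu'):=(\int_0^TW_2(\nu_t,\nu'_t)^2dt)^{1/2}$, where $W_2$ is the Wasserstein distance. Put $\omega(a):=1+|\beta|$. For a signed measure $\eta=\eta_t(da)dt$ and a function $k(t,a)$, write
\[
\|\eta\|:=\int\omega\,d|\eta|,\qquad\|k\|_*:=\sup|k|/\omega,\qquad\langle k,\eta\rangle:=\int k\,d\eta .
\]
The absolutely continuous $\eta$ with $\|\eta\|<\infty$ form the separable Banach space $\X=L^1(\omega\,dt\,da)$. Its dual $\Y$ is normed by $\|\cdot\|_*$, read as an essential supremum. Equations \eqref{eq:X} and \eqref{eq:P}, and hence $J$ and $h[\cdot]$, make sense for signed measures too. We identify measures with their densities. Positive constants $c,C$ may change from one occurrence to the next.

\section{Main Results}\label{sec:main}

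\subsection{Wellposedness and Limit Points}

The following is assumed throughout.

\begin{assum}\label{ass:basic}
The coefficients are measurable, and:
\begin{enumerate}
\item[(i)] for $\psi\in\{\phi_0,\phi_1,L_0,G\}$ and each $r>0$, the functions $\psi,\nabla_x\psi,\nabla_w\psi$ are bounded and Lipschitz in $(x,w)$ on $\{|x|\le r\}$, uniformly in $(t,z)$; moreover $|\phi_0|+|\phi_1|\le C(1+|x|)$;
\item[(ii)] $U$ is $C^2$ in $w$, the functions $U(t,0)$, $\nabla_wU(t,0)$, $\nabla^2_wU$ are bounded, and $w\cdot\nabla_wU\ge c|w|^2-C$;
\item[(iii)] either $m_1=0$, or $L_0$ and $G$ are bounded from below.
\end{enumerate}
\end{assum}

The setting of \cite[Assumptions 3.1 and 3.3]{HKR}, with its bounds uniform in $(t,z)$, falls under the case $m_1=0$. To see this, take $U=\E L(t,0,w,Z)$ and $L_0=L-L|_{x=0}$.

\begin{thm}[Gradient flow]\label{thm:well}
For every $\nu^0\in\cV_2$, the system \eqref{eq:system} has a unique solution. It is $\cW$-continuous, and $\sup_s\mm(\nu^s)<\infty$. For $0<s<s'$ we have $F(\nu^s)<\infty$ and
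\begin{equation}\label{eq:dissip}
F(\nu^s)-F(\nu^{s'})=\int_s^{s'}\cI(\nu^r)dr,\qquad\cW(\nu^s,\nu^{s'})\le\int_s^{s'}\sqrt{\cI(\nu^r)}\,dr .
\end{equation}
This also holds for $s=0$ if $F(\nu^0)<\infty$. The invariant measures in $\cV_2$ are exactly the equilibria. Every sequence $s_n\to\infty$ has a subsequence along which $\cW(\nu^{s_n},\nu^*)\to0$, where $\nu^*$ is an equilibrium with $F(\nu^*)=\lim_sF(\nu^s)$.
\end{thm}

In particular, whenever the equilibrium is unique, it is the optimal control and it attracts every solution.

\subsection{Analytic Case}

\begin{assum}\label{ass:analytic}
For each $r>0$, the functions $\phi_0,\phi_1,L_0,G$ extend holomorphically in $x$ to a complex neighbourhood of $\{|x|\le r\}$ that does not depend on $(t,w,z)$, and the extensions are uniformly bounded.
\end{assum}

No analyticity in $t$, $w$ or $z$ is required.

\begin{thm}[Convergence for all $\sigma$ and $T$]\label{thm:analytic}
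Let Assumption \ref{ass:analytic} hold. For every $\nu^0\in\cV_2$ there are an equilibrium $\nu^*$ and constants $C,\kappa>0$ such that
\begin{equation}\label{eq:rate}
\cW(\nu^s,\nu^*)^2+\Ent(\nu^s|\nu^*)+|V^\sigma(\nu^s)-V^\sigma(\nu^*)|\le Cs^{-\kappa},\qquad s\ge1 .
\end{equation}
\end{thm}

\begin{rem}[Sharpness]
Take $m_2=0$, $\phi=\beta$, $L=\lambda|\beta|^2$, $T=1$ and $X_0=0$. Then $x^s:=\int\beta\,d\nu^s$ follows the gradient flow of $G(x)+\lambda|x|^2$, and $|x^s-x^{s'}|\le\cW(\nu^s,\nu^{s'})$. For $d=1$ and $G=x^{2j}-\lambda x^2$ with $j\ge2$, a nonzero $x^s$ decays like $s^{-1/(2j-2)}$. So $\kappa$ can be arbitrarily small. There are also $C^\infty$ gradient flows in $\R^2$ with bounded nonconvergent trajectories (see \cite{AMA}). Each such trajectory is produced by some $G\in C_c^\infty$, so analyticity cannot be weakened to smoothness.
\end{rem}

\subsection{Generic Case}

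\begin{assum}\label{ass:C2}
For $\psi\in\{\phi_0,\phi_1,L_0,G\}$ and each $r>0$, the Hessian $\nabla_x^2\psi$ exists and is Lipschitz in $x$ on $\{|x|\le r\}$, uniformly in $(t,w,z)$.
\end{assum}

This follows from Assumption \ref{ass:analytic}. It makes $\nu\mapsto\nu-\hat\nu$ a $C^1$ map on $\X$ (Lemmas \ref{lem:J} and \ref{lem:gibbs}). We call an equilibrium \emph{nondegenerate} if the derivative of this map is injective there. For $y:\cZ\to\R^d$ put $G_y(x,z):=G(x,z)-y(z)\cdot x$.

\begin{thm}[Generic exponential convergence]\label{thm:generic}
Let Assumption \ref{ass:C2} hold.
\begin{enumerate}
\item[(i)] If a solution has a nondegenerate limit point $\nu^*$, then \eqref{eq:rate} holds with $Ce^{-\kappa s}$ on the right.
\item[(ii)] Let $\cZ$ be a compact metric space. For $y$ in a residual subset of $C(\cZ;\R^d)$, all equilibria of the problem with terminal cost $G_y$ are nondegenerate. If $\cZ$ is finite, this holds for Lebesgue-a.e.\ $y$.
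\end{enumerate}
For such $y$, provided that $G_y$ satisfies Assumption \ref{ass:basic}(iii), each sublevel set of $V^\sigma$ contains finitely many equilibria, and every solution converges exponentially to an equilibrium.
\end{thm}

The proviso is automatic if $m_1=0$. It is also automatic for the squared loss $G=\frac12|x-f(z)|^2$ with $L_0$ bounded below. For this loss, passing to $G_y$ amounts to replacing the labels $f$ by $f+y$.

\section{Application to Deep Neural Networks}\label{sec:NN}

Let $\cZ\subset\R^{d'}$ be compact and put $n:=d+d'+1$. For $a=(\beta,w)\in\R^d\times\R^n$ consider
\begin{equation}\label{eq:net}
\phi(x,a,z)=\beta\,\varphi\big(\ell(w)\cdot(x,z,1)\big),\qquad L=\lambda|a|^2 .
\end{equation}
As in \cite[Section 4]{HKR}, the input $z$ is injected into every layer, and the weights acting on $x$ are truncated. Unlike there, we truncate the other inner weights as well and leave $\beta$ untruncated.

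\begin{assum}\label{ass:NN}
The activation $\varphi:\R\to\R$ is real analytic, is not a polynomial, and has a bounded derivative. The truncation $\ell:\R^n\to\R^n$ is smooth, is bounded together with its derivatives, and equals the identity on $[-2,2]^n$. The loss $G\ge0$ is convex in $x$, satisfies Assumption \ref{ass:basic}(i), and $|\nabla_xG|\le C(1+|x|)$.
\end{assum}

Assumption \ref{ass:basic} then holds with $U=\lambda|w|^2$ and $L_0=0$. By \emph{squared loss} we mean $G=\frac12|x-f(z)|^2$ with $f$ continuous; in that case Assumption \ref{ass:analytic} holds too. The risk and the Bayes risk are
\[
\cR(\nu):=\E G(X_T,Z)=J(\nu),\qquad\cR^*:=\inf\{\E G(\zeta(Z),Z):\ \zeta\text{ bounded and measurable}\}.
\]
Clearly $\cR(\nu)\ge\cR^*$ for every control. Let $\cB$ be the Barron-type class of functions
\[
\zeta(z)=\int\varphi\big(u\cdot(z,1)\big)\rho(du),\qquad\rho\text{ an $\R^d$-valued measure on }[-1,1]^{d'+1},
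\]
and let $\|\zeta\|_\cB$ be the infimum of the total variations of such $\rho$.

\begin{thm}[Near-optimality from every initialization]\label{thm:NN}
Let Assumption \ref{ass:NN} hold, and fix $T>0$, $\sigma_0>0$ and $\nu^0\in\cV_2$. For $\lambda\in(0,\frac12]$ and $\sigma\in(0,\sigma_0]$ put
\[
\eps:=\sqrt{\lambda\big(1+\sigma^2\log(1/\lambda)\big)} .
\]
The following hold with $C$ independent of $(\lambda,\sigma)$, and depending on $\nu^0$ only through $\mm(\nu^0)$.
\begin{enumerate}
\item[(i)] Suppose that $\varphi(u)-\varphi(-u)=u$, as for softplus, SiLU and GELU. Then for all $\zeta\in\cB$,
\[
\limsup_{s\to\infty}\cR(\nu^s)\le\E G(\zeta(Z),Z)+C(1+\|\zeta\|_\cB)(\eps+\sigma\sqrt\eps).
\]
For the squared loss the term $\sigma\sqrt\eps$ can be omitted. In all cases $\limsup_{s\to\infty}\cR(\nu^s)\to\cR^*$ as $\lambda\to0$, uniformly in $\sigma$.
\item[(ii)] For the squared loss and strictly increasing $\varphi$, such as $\tanh$, we have $\lim_{s\to\infty}\E|X^s_T-f(Z)|\to0$ as $\lambda\to0$, uniformly in $\sigma$.
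\item[(iii)] For the squared loss and finite $\cZ$, we have $\lim_{s\to\infty}\cR(\nu^s)\le C\eps^2$.
\end{enumerate}
\end{thm}

Lowering the regularization in stages gives exact convergence of the risk.

\begin{cor}[Annealing]\label{cor:anneal}
In case (i), let $\nu^0\in\cV_2$ and run the system in successive stages $j=0,1,\dots$ with parameters $(\lambda_j,\sigma_j^2)=2^{-j}(\lambda_0,\sigma_0^2)$, where $\lambda_0\le\frac12$. There are finite stage lengths for which $\cR(\nu^s)\to\cR^*$ as $s\to\infty$.
\end{cor}

At fixed regularization, near-optimality cannot be upgraded to optimality.

\begin{thm}[Non-optimal limits]\label{thm:counter}
Let $\sigma,\lambda,T>0$ and $N\ge1$ be arbitrary. Take $d=2$, the softplus activation, the squared loss, and the single datum $Z=0$ with $X_0=f(0)=(\varrho,0)$. If $\varrho$ is large enough, there are $e_0>0$ and $2N$ disjoint nonempty subsets of $\{F<e_0\}$, relatively open for $\cW$, with the following property. A solution started in one of them converges to an equilibrium in the same set, and this equilibrium is not optimal. If $\sigma^2/\lambda$ is fixed, the same $\varrho$ works for all $\lambda\le1$.
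\end{thm}

The example persists when $\beta$ is truncated (Remark \ref{rem:trunc}), so the conclusion of \cite[Corollary 3.14]{HKR} is false without its smallness condition. Non-global local minima caused by regularization were observed for deep linear networks in \cite{TKM}.

We point out the limits of our results. The constants in \eqref{eq:rate} and the stage lengths in Corollary \ref{cor:anneal} are not explicit, whereas the contraction rate of \cite{HKR} is. The proof of Theorem \ref{thm:NN} uses the input injection and the absence of a truncation on $\beta$.

\section{Wellposedness and Limit Points}\label{sec:well}

\subsection{The Potential and its Gibbs Measure}

\begin{lem}\label{lem:J}
Let $M>0$. Suppose either that $\|\nu\|,\|\nu'\|\le M$ and $\mathsf d:=\|\nu-\nu'\|$, or that $\nu,\nu'\in\cV_2$, $\mm(\nu),\mm(\nu')\le M$ and $\mathsf d:=\cW(\nu,\nu')$. Then $X$, $P$, $\|h[\nu]\|_*$ and $\|\nabla_ah[\nu]\|_*$ are bounded by $C=C(M)$, and
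\begin{align}
\sup_{t,z}|X_t-X'_t|+\|h[\nu]-h[\nu']\|_*+\|\nabla_ah[\nu]-\nabla_ah[\nu']\|_*&\le C\mathsf d,\label{eq:lip}\\
\big|J(\nu')-J(\nu)-\langle h[\nu],\nu'-\nu\rangle\big|&\le C\mathsf d^2 .\label{eq:taylor}
\end{align}
If $\nu^j\to\nu$ weakly in $\X$, then $h[\nu^j]\to h[\nu]$ in $\Y$. Finally, $J$ is $C^2$ on $\X$ under Assumption \ref{ass:C2}, and analytic under Assumption \ref{ass:analytic}.
\end{lem}

\begin{proof}
The bounds on $X$ and $P$ follow from Gronwall's lemma with the integrable weight $\int\omega\,d|\nu_t|$. They imply the bounds on $h[\nu]$. Next, if $k$ is locally Lipschitz in $a$ and $|k|+|\nabla_ak|\le\omega$, then
\begin{equation}\label{eq:dual}
|\langle k,\nu-\nu'\rangle|\le C\mathsf d .
\end{equation}
For $\mathsf d=\cW$, this follows from $|k(t,a)-k(t,a')|\le(1+|a|+|a'|)|a-a'|$ and the Cauchy--Schwarz inequality. Put
\[
\Delta(z):=\sup_t\Big|\int_0^t\!\!\int(\phi,\nabla_xH_0)(r,X_r,a,P_r,z)\,(\nu_r-\nu'_r)(da)dr\Big| .
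\]
Subtract the equations for $\nu$ and $\nu'$, and apply Gronwall's lemma first to $X$ and then to $P$. This gives $\sup_t(|X_t-X'_t|+|P_t-P'_t|)\le C\Delta(z)$. The functions $H_0$ and $\nabla_aH_0$ are Lipschitz in $(x,p)$ with constant $C\omega$, so the last two terms in \eqref{eq:lip} are at most $C\,\E\Delta(Z)$. Since $\Delta\le C\mathsf d$ by \eqref{eq:dual}, we get \eqref{eq:lip}.

Now take $\nu'=\nu^j\to\nu$ weakly. For each $z$, the integrals defining $\Delta(z)$ tend to $0$ for each $t$. They are equicontinuous in $t$, because a weakly convergent sequence in $L^1$ is equi-integrable. Hence $\Delta\to0$ pointwise and boundedly, and $h[\nu^j]\to h[\nu]$.

To prove \eqref{eq:taylor}, put $\delta X:=X'-X$ and write $G(X'_T,Z)-G(X_T,Z)=P_T\cdot\delta X_T+O(\mathsf d^2)$. Compute $P_T\cdot\delta X_T$ by integrating $\frac d{dt}(P_t\cdot\delta X_t)$. With $k:=H_0(t,X'_t,a,P_t,Z)-H_0(t,X_t,a,P_t,Z)$ we find
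\[
J(\nu')-J(\nu)=\langle h[\nu],\nu'-\nu\rangle+\E\langle k,\nu'-\nu\rangle+\E\big\langle k-\nabla_xH_0(t,X_t,a,P_t,Z)\cdot\delta X_t,\nu\big\rangle+O(\mathsf d^2).
\]
The second term is $O(\mathsf d^2)$ by \eqref{eq:dual}, and the third by Taylor's formula. In particular $DJ=h[\cdot]$ on $\X$.

Lastly, view \eqref{eq:X} and \eqref{eq:P} as an equation for $(X,P)$ in the Banach space of bounded measurable functions of $(t,z)$, with parameter $\nu\in\X$. It is $C^1$ under Assumption \ref{ass:C2} and analytic under Assumption \ref{ass:analytic}. Its linearization in $(X,P)$ is a triangular system of linear Volterra equations, and so is invertible. By the implicit function theorem, $\nu\mapsto(X,P)$ is $C^1$, respectively analytic. The same is then true of $DJ=h[\cdot]$.
\end{proof}

\begin{lem}\label{lem:gibbs}
The maps $\mu:\Y\to\X$ and $\log\cN:\Y\to L^\infty(0,T)$ are analytic, and
\begin{equation}\label{eq:Dmu}
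D\mu(h)k=-\tau^{-1}\Big(k-\int k(t,\cdot)\,d\mu(h)_t\Big)\mu(h).
\end{equation}
On bounded subsets of $\Y$ we have $\mu(h)\le Ce^{-c|a|^2}$. For $\nu,\nu'\in\cV_2$ with $\mm(\nu),\mm(\nu')\le M$,
\begin{equation}\label{eq:ineq}
\|\nu-\nu'\|^2\le C\Ent(\nu|\nu'),\qquad\Ent(\nu|\hat\nu)\le C\cI(\nu),\qquad\cW(\nu',\hat\nu)^2\le C\Ent(\nu'|\hat\nu).
\end{equation}
If moreover $F(\nu)<\infty$ and $\nu^*$ is an equilibrium, then
\begin{align}
|F(\nu)-F(\hat\nu)|&\le C\Ent(\nu|\hat\nu),\label{eq:prox}\\
|F(\nu)-F(\nu^*)-\tau\Ent(\nu|\nu^*)|&\le C\cW(\nu,\nu^*)^2 .\label{eq:sandwich}
\end{align}
\end{lem}

\begin{proof}
Assumption \ref{ass:basic}(ii) gives $c|w|^2-C\le U\le C(1+|w|^2)$, so $\gamma_t$ has two-sided Gaussian bounds uniformly in $t$. Hence the exponential series of $e^{-h/\tau}\gamma$ converges in $L^\infty_tL^1(\omega\,da)$ for every $h\in\Y$, and $\cN(h)$ is bounded below locally uniformly in $h$. This proves the assertions up to \eqref{eq:ineq}.

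Taking densities with respect to a common dominating measure, the Cauchy--Schwarz inequality gives
\[
\|\nu-\nu'\|^2\le2\int\omega^2d(\nu+\nu')\int(\sqrt\nu-\sqrt{\nu'})^2\le C\Ent(\nu|\nu').
\]

We claim that the measures $\hat\nu_t$ satisfy a logarithmic Sobolev inequality with a constant independent of $t$ and $\nu$. The $w$-marginal $\gamma^w_t$ of $\gamma_t$ has a dissipative potential with bounded Hessian. It therefore satisfies such an inequality, with a constant depending only on $\tau$, $m_2$ and the constants in Assumption \ref{ass:basic}(ii); see \cite{CGW}, and \cite{RRT} for explicit constants. Write $h[\nu](t,a)=h_0(w)+\beta\cdot g(w)$, where $h_0$ is bounded and $g$ is bounded and Lipschitz. Completing the square shows that $\hat\nu_t$ is the image of
\[
N\big(0,\tfrac\tau{2\lambda}I\big)\otimes C_t\exp\Big(\frac{|g|^2}{4\lambda\tau}-\frac{h_0}\tau\Big)\gamma^w_t
\]
under the Lipschitz map $(\beta,w)\mapsto(\beta-g(w)/2\lambda,w)$. Logarithmic Sobolev inequalities are stable under bounded perturbations, products and Lipschitz images, so the claim follows. The claim is the second inequality in \eqref{eq:ineq}, and it implies the third by \cite{OV}.

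Finally, the formula for the density of $\mu(h)$ gives
\[
F(\nu)-F(\mu(h))=\tau\Ent(\nu|\mu(h))+J(\nu)-J(\mu(h))-\langle h,\nu-\mu(h)\rangle .
\]
Taking $h=h[\nu]$ and using \eqref{eq:taylor} and \eqref{eq:ineq} yields \eqref{eq:prox}. Taking $h=h[\nu^*]$ and using \eqref{eq:taylor} yields \eqref{eq:sandwich}.
\end{proof}

\subsection{Gradient Flow}

\begin{proof}[Proof of Theorem \ref{thm:well}]
\emph{Step 1: local solution.} Put $M:=\mm(\nu^0)+1$. Given a Borel flow $(\eta^s)_{s\le S}$ in $\cV_2$ with $\mm(\eta^s)\le M$, solve \eqref{eq:system} with $h[\eta^s]$ in place of $h[\nu^s]$. The drift is locally Lipschitz in $a$ and bounded by $C(M)(1+|a|)$. So the SDE is well posed, its laws $\nu^s$ are $\cW$-continuous, and $\mm(\nu^s)\le M$ if $S=S(M)$ is small. For two inputs $\eta,\tilde\eta$, Girsanov's theorem, \eqref{eq:ineq} and \eqref{eq:lip} give
\[
\|\nu^s-\tilde\nu^s\|^2\le C\Ent(\nu^s|\tilde\nu^s)\le\frac C{4\tau}\int_0^s\!\!\int|b^r-\tilde b^r|^2d\nu^rdr\le C'\int_0^s\|\eta^r-\tilde\eta^r\|^2dr .
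\]
Picard iteration produces a solution on $[0,S]$, and the same estimate gives uniqueness. Comparing with the driftless process, whose density at time $s$ is at most $(4\pi\tau s)^{-m/2}$, we also obtain
\begin{equation}\label{eq:smooth}
\tau\Ent(\nu^s_t)\le\frac14\int_0^s\!\!\int|b^r_t|^2d\nu^r_tdr-\frac{m\tau}2\log(4\pi\tau s).
\end{equation}
Hence $F(\nu^s)<\infty$ for $s>0$.

\emph{Step 2: dissipation.} Suppose $F(\nu^s)<\infty$ and fix a typical $t$. Then $r\mapsto\nu^r_t$ solves a linear Fokker--Planck equation on $[s,s']$ with square-integrable drift, and its initial law has finite entropy and second moment. Such a solution has time-integrable Fisher information \cite[Theorem 7.4.1]{BKRS}. It therefore solves the continuity equation with the square-integrable velocity
\[
v:=b-\tau\nabla_a\log\nu=-\tau\nabla_a\log(\nu/\hat\nu).
\]
By \cite[Theorem 8.3.1]{AGS}, its $W_2$-speed is at most $\|v\|_{L^2(\nu^r_t)}$. By the chain rule for the entropy \cite[Sections 10.1.2 and 10.4]{AGS},
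\begin{equation}\label{eq:entchain}
\Ent(\nu^{s'}_t)-\Ent(\nu^s_t)=\int_s^{s'}\!\!\int v\cdot\nabla_a\log\nu^r_t\,d\nu^r_tdr .
\end{equation}
Entropy is bounded below in terms of the second moment. So \eqref{eq:entchain} and Young's inequality show that the time-integrated Fisher information is also integrable in $t$. Thus $\int_s^{s'}\cI(\nu^r)dr<\infty$, and the second part of \eqref{eq:dissip} follows.

Put $V(\nu):=J(\nu)+\langle\lambda|\beta|^2+U,\nu\rangle$ and take a partition $(r_i)$ of $[s,s']$. By \eqref{eq:taylor}, the continuity equation and \eqref{eq:lip},
\[
V(\nu^{r_{i+1}})-V(\nu^{r_i})=-\int_{r_i}^{r_{i+1}}\!\!\int b^r\cdot v\,d\nu^rdr+O\Big((r_{i+1}-r_i)\int_{r_i}^{r_{i+1}}\cI(\nu^r)dr\Big).
\]
Sum over $i$, let the mesh tend to $0$, and add $\tau$ times the $t$-integral of \eqref{eq:entchain}. This gives the first part of \eqref{eq:dissip}.

\emph{Step 3: global solution.} By Assumption \ref{ass:basic}(iii), $J$ is bounded below on $\cV_2$; when $m_1=0$ this is because $X$ is uniformly bounded. The Gaussian tails of $\gamma_t$ and the entropy inequality give $\mm(\nu)\le C(1+\Ent(\nu|\gamma))$. Since $F$ decreases, $\Ent(\nu^s|\gamma)$ and $\mm(\nu^s)$ stay bounded for $s\ge S$, and the solution is global. An invariant measure has $\cI=0$ by \eqref{eq:dissip}, so it is an equilibrium by \eqref{eq:ineq}. Conversely, an equilibrium is the stationary law of the diffusion with its own frozen drift.

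\emph{Step 4: limit points.} Since $\int_1^\infty\cI(\nu^r)dr<\infty$, we can choose $s'_n\in[s_n,s_n+1]$ such that $\nu^n:=\nu^{s'_n}$ satisfies $\cI(\nu^n)\to0$. By \eqref{eq:dissip}, $\cW(\nu^{s_n},\nu^n)\to0$. The bounds on entropy and moments and the Dunford--Pettis theorem give a subsequence with $\nu^n\to\nu^*$ weakly in $\X$. Then $h[\nu^n]\to h[\nu^*]$ in $\Y$, so $\hat\nu^n\to\mu(h[\nu^*])$ in $\X$. Also $\|\nu^n-\hat\nu^n\|\to0$ by \eqref{eq:ineq}. Hence $\nu^*$ is an equilibrium.

Moreover $|\log(\hat\nu^n/\nu^*)|\le C\omega\|h[\nu^n]-h[\nu^*]\|_*$, so $\Ent(\nu^n|\nu^*)\le\Ent(\nu^n|\hat\nu^n)+o(1)\to0$. By \eqref{eq:ineq} and \eqref{eq:sandwich}, $\cW(\nu^n,\nu^*)\to0$ and $F(\nu^n)\to F(\nu^*)$.
\end{proof}

\section{Proof for the Analytic Case}\label{sec:analytic}

In this section Assumption \ref{ass:C2} holds and $\nu^*$ is an equilibrium. Put
\[
h^*:=h[\nu^*],\qquad B:=D^2J(\nu^*):\X\to\Y,\qquad\Sigma:=D\mu(h^*):\Y\to\X .
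\]
Both operators are symmetric for the pairing $\langle\cdot,\cdot\rangle$.

\begin{lem}\label{lem:fredholm}
The operators $I-\Sigma B$ on $\X$ and $I-B\Sigma$ on $\Y$ are Fredholm of index $0$. They are invertible if $\nu^*$ is nondegenerate.
\end{lem}

\begin{proof}
Let $\iota:\Y\to L^2(\nu^*)$ be the inclusion, and let $\jmath:L^2(\nu^*)\to\X$ be multiplication by $\nu^*$. Both are bounded because $\omega\in L^2(\nu^*)$. By \eqref{eq:Dmu}, $\Sigma=-\tau^{-1}\jmath\,\Pi\iota$, where the projection $\Pi$ subtracts the conditional mean given $t$. If $k_1,\dots,k_N$ are orthonormal in $L^2(\nu^*)$, then almost everywhere
\[
\sum_i|B\jmath k_i|^2=\sup_{c\in\mathbb Q^N,\ |c|\le1}\Big|B\jmath\sum_ic_ik_i\Big|^2\le\|B\jmath\|^2\omega^2 .
\]
Integrating against $\nu^*$ shows that $\iota B\jmath$ is Hilbert--Schmidt. Both $(\Sigma B)^2$ and $(B\Sigma)^2$ factor through it, so they are compact.

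If $K^2$ is compact, the identity $(I-uK)(I+uK)=I-u^2K^2$ shows that $I-uK$ is Fredholm for every real $u$. Its index is then $0$ by continuity. Finally, nondegeneracy means that $I-\Sigma B$ is injective, and this is equivalent to the injectivity of $I-B\Sigma$.
\end{proof}

\begin{prop}[{\L}ojasiewicz inequality]\label{prop:loj}
Suppose that Assumption \ref{ass:analytic} holds or that $\nu^*$ is nondegenerate. For each $M$ there are $\theta\in[\frac12,1)$ and $\delta,C>0$ such that
\[
|F(\nu)-F(\nu^*)|^{2\theta}\le C\cI(\nu)\qquad\text{whenever }F(\nu)\le M\text{ and }\cW(\nu,\nu^*)\le\delta .
\]
If $\nu^*$ is nondegenerate, one can take $\theta=\frac12$.
\end{prop}

\begin{proof}
\emph{Step 1: an inequality for potentials.} For $k\in\Y$ define $\Psi(k):=k-h[\mu(k)]$ and
\[
\Phi(k):=F(\mu(k))=J(\mu(k))-\langle k,\mu(k)\rangle-\tau\int_0^T\log\cN_t(k)dt .
\]
Then $\Psi(h^*)=0$ and $D\Psi(h^*)=I-B\Sigma$. Differentiating $\Phi$ gives $D\Phi(k)k'=-\langle\Psi(k),D\mu(k)k'\rangle$. Hence, near $h^*$,
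\begin{equation}\label{eq:DPhi}
\|D\Phi(k)\|\le C\|\Psi(k)\|_* .
\end{equation}
We claim that, near $h^*$,
\begin{equation}\label{eq:LS}
|\Phi(k)-\Phi(h^*)|\le C\|\Psi(k)\|_*^{1/\theta}.
\end{equation}

If $\nu^*$ is nondegenerate, the inverse function theorem gives $\|k-h^*\|_*\le C\|\Psi(k)\|_*$. Integrating \eqref{eq:DPhi} along the segment from $h^*$ to $k$ proves \eqref{eq:LS} with $\theta=\frac12$.

In the analytic case we use Simon's reduction \cite{Sim}. By Lemma \ref{lem:fredholm} there is a finite-rank operator $K$ such that $D\Psi(h^*)+K$ is invertible. So $\Lambda(k):=\Psi(k)+K(k-h^*)$ is an analytic diffeomorphism from a neighbourhood of $h^*$ onto a neighbourhood of $0$. Let $\Gamma$ be the restriction of $\Phi\circ\Lambda^{-1}$ to the finite-dimensional range of $K$. It is analytic, so the classical inequality \cite{Loj} gives $\theta\in[\frac12,1)$ with $|\Gamma(\xi)-\Gamma(0)|^\theta\le C|\nabla\Gamma(\xi)|$ for small $\xi$.

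Given $k$ near $h^*$, put $\xi:=K(k-h^*)$ and $\tilde k:=\Lambda^{-1}(\xi)$. Since $\Lambda(k)-\Lambda(\tilde k)=\Psi(k)$, we have $\|k-\tilde k\|_*\le C\|\Psi(k)\|_*$. Hence $\|\Psi\|_*\le C\|\Psi(k)\|_*$ on the segment from $k$ to $\tilde k$. By \eqref{eq:DPhi},
\[
|\Phi(k)-\Gamma(\xi)|\le C\|\Psi(k)\|_*^2,\qquad|\nabla\Gamma(\xi)|\le C\|D\Phi(\tilde k)\|\le C\|\Psi(k)\|_* .
\]
Since $\Gamma(0)=\Phi(h^*)$ and $1/\theta\le2$, this proves \eqref{eq:LS}.

\emph{Step 2: return to measures.} The condition $F(\nu)\le M$ bounds $\mm(\nu)$. By \eqref{eq:lip}, $k:=h[\nu]$ is close to $h^*$ when $\delta$ is small. Put $D_\nu:=\Ent(\nu|\hat\nu)$. By \eqref{eq:lip} and \eqref{eq:ineq},
\[
\|\Psi(k)\|_*=\|h[\nu]-h[\hat\nu]\|_*\le C\|\nu-\hat\nu\|\le CD_\nu^{1/2}.
\]
Since $\Phi(k)=F(\hat\nu)$, the estimates \eqref{eq:prox} and \eqref{eq:LS} give $|F(\nu)-F(\nu^*)|\le C(D_\nu+D_\nu^{1/(2\theta)})$. The left side is bounded, so this implies $|F(\nu)-F(\nu^*)|^{2\theta}\le CD_\nu\le C\cI(\nu)$.
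\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:analytic} and \ref{thm:generic}(i)]
Let $\nu^*$ be a limit point of the solution, the nondegenerate one in the case of Theorem \ref{thm:generic}(i). Then $\cE(s):=F(\nu^s)-F(\nu^*)$ decreases to $0$. If it vanishes at some time, the solution is constant from then on and there is nothing to prove. Otherwise, as long as $s\ge1$ and $\cW(\nu^s,\nu^*)\le\delta$, Proposition \ref{prop:loj} gives
\[
-\frac d{ds}\cE^{1-\theta}=(1-\theta)\cE^{-\theta}\cI(\nu^s)\ge c\sqrt{\cI(\nu^s)} .
\]
By \eqref{eq:dissip}, the length travelled after time $s$, before leaving the ball of radius $\delta$, is at most $C\cE(s)^{1-\theta}$. Choose $s_0$ with $\cW(\nu^{s_0},\nu^*)+C\cE(s_0)^{1-\theta}<\delta$. Then the solution never leaves the ball after $s_0$. Since $\nu^*$ is a limit point, for $s\ge s_0$ we get
\[
\cW(\nu^s,\nu^*)\le C\cE(s)^{1-\theta},\qquad\cE'\le-c\,\cE^{2\theta}.
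\]
Thus $\cE$ decays exponentially if $\theta=\frac12$, and is $O(s^{-1/(2\theta-1)})$ otherwise. Finally, $\Ent(\nu^s|\nu^*)\le C(\cE(s)+\cW(\nu^s,\nu^*)^2)$ by \eqref{eq:sandwich}.
\end{proof}

\section{Proof for the Generic Case}\label{sec:generic}

\begin{proof}[Proof of Theorem \ref{thm:generic}(ii) and of the last assertion]
Let $h_y[\cdot]$ be the potential for the terminal cost $G_y$. Lemmas \ref{lem:J} and \ref{lem:fredholm} and the analyticity of $\mu$ do not use Assumption \ref{ass:basic}(iii), so they apply for every $y$. As in Lemma \ref{lem:J}, the map
\[
\Xi:\X\times C(\cZ;\R^d)\to\X,\qquad\Xi(\nu,y):=\nu-\mu(h_y[\nu]),
\]
is $C^1$. Its zeros are the equilibria, and at a zero $D_\nu\Xi=I-\Sigma B$ is Fredholm of index $0$.

\emph{Step 1: $D\Xi$ is onto at every zero $(\nu,y)$.} Its range contains that of $I-\Sigma B$, so it is closed. Let $k\in\Y$ annihilate the range, and put $\eta:=\Sigma k$. We must show that $k=0$. Let $(\delta X,\delta P)$ be the derivative of $(X,P)$ with respect to $\nu$ in the direction $\eta$.

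Since $k$ annihilates the range of $I-\Sigma B$, symmetry gives $k=B\eta$. That is,
\begin{equation}\label{eq:k}
k(t,a)=\E\big[\nabla_xH_0(t,X_t,a,P_t,Z)\cdot\delta X_t+\phi(t,X_t,a,Z)\cdot\delta P_t\big].
\end{equation}
The cost for $G_y$ is $J-\E[y(Z)\cdot X_T]$, so for every continuous $y'$,
\[
0=\langle k,D_y\Xi\,y'\rangle=-\langle\partial_yh_y[\nu]\,y',\eta\rangle=\E[y'(Z)\cdot\delta X_T].
\]
Hence $\delta X_T=0$ a.s., and then $\delta P_T=\nabla_x^2G\,\delta X_T=0$ a.s.

Put $u(t):=\E[|\delta X_t|+|\delta P_t|]$. By \eqref{eq:k}, $|k(t,\cdot)|\le Cu(t)\omega$. By \eqref{eq:Dmu} and the uniform Gaussian bound on $\nu_t$, we get $\int\omega\,d|\eta_t|\le Cu(t)$. The linearizations of \eqref{eq:X} and \eqref{eq:P} have bounded coefficients, and their source terms are bounded by $C\int\omega\,d|\eta_t|$. Integrating both backwards from $T$ gives $u(t)\le C\int_t^Tu(r)dr$. So $u=0$ and $k=0$.

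\emph{Step 2.} By Step 1, the zero set of $\Xi$ is a separable $C^1$ manifold, and its projection to $C(\cZ;\R^d)$ is a Fredholm map of index $0$. The regular values of this projection are exactly the $y$ for which $D_\nu\Xi$ is invertible at every zero $(\nu,y)$. They form a residual set by the Sard--Smale theorem \cite{Sma}. If $\cZ$ is finite, the projection is a $C^1$ map between manifolds of the same finite dimension, and its critical values are negligible by Sard's theorem.

Now let $y$ be a regular value for which Assumption \ref{ass:basic}(iii) holds. The equilibria are isolated in $\X$ by the inverse function theorem. Those in a sublevel set of $F$ form a weakly precompact set. By Lemma \ref{lem:J} and the equation $\nu=\hat\nu$, any weakly convergent sequence of them converges strongly to an equilibrium. So there are finitely many. Exponential convergence follows from Theorem \ref{thm:well} and part (i).
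\end{proof}

\section{Proofs for Deep Neural Networks}\label{sec:proofNN}

In this section $\gamma_t=N(0,\frac\tau{2\lambda}I)$ does not depend on $t$, and $\gamma^w$ is its $w$-marginal. Write $\psi(x,w,z):=\varphi(\ell(w)\cdot(x,z,1))$, so that $|\psi|\le C_0(1+|x|)$. We have $F=\cR+\tau\Ent(\cdot|\gamma)$ and
\[
h[\nu](t,a)=\beta\cdot g_t(w),\qquad g_t(w):=\E[P_t\,\psi(X_t,w,Z)].
\]

Let $\bar\beta_t(w)$ be the mean of $\beta$ given $w$ under $\nu_t$. Any law on $\R^d$ with mean $\bar\beta$ has entropy at least $\lambda|\bar\beta|^2/\tau$ relative to $N(0,\frac\tau{2\lambda}I)$. By the chain rule for relative entropy,
\begin{equation}\label{eq:mean}
\lambda\int|\bar\beta_t|^2d\nu_t\le\tau\Ent(\nu_t|\gamma_t).
\end{equation}
Since $|\dot X_t|\le C_0(1+|X_t|)\int|\bar\beta_t|d\nu_t$, it follows that
\begin{equation}\label{eq:length}
\int_0^T\frac{|\dot X_t|}{1+|X_t|}dt\le C_0\sqrt{TF(\nu)/\lambda}.
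\end{equation}

\subsection{Conservation of the Hamiltonian}

\begin{prop}\label{prop:ham}
If $\nu$ is an equilibrium, then for every probability measure $q$ on $\R^n$,
\[
\int|g_T|^2dq\le4\lambda\Big(\frac{F(\nu)}T+\tau\Ent(q|\gamma^w)\Big).
\]
\end{prop}

\begin{proof}
Put $h:=h[\nu]$. Integrating out the Gaussian variable $\beta$, we have
\[
\cH(t):=\tau\log\cN_t(h)=\tau\log\int\exp\Big(\frac{|g_t|^2}{4\lambda\tau}\Big)d\gamma^w .
\]
The measures $\nu_t=\mu(h)_t$ have uniform Gaussian tails, so $X$ and $P$ are Lipschitz in $t$, uniformly in $z$. Then $\mu(h)_t$ is continuous in $t$, and $X$ and $P$ are $C^1$. The coefficients do not depend on $t$, so \eqref{eq:X} and \eqref{eq:P} give
\[
\cH'(t)=-\int\partial_th\,d\nu_t=-\E\Big[\dot P_t\cdot\int\phi\,d\nu_t+\dot X_t\cdot\int\nabla_xH_0\,d\nu_t\Big]=-\E[\dot P_t\cdot\dot X_t-\dot X_t\cdot\dot P_t]=0 .
\]
Thus $\cH$ is constant. By the Gibbs variational principle,
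\begin{equation}\label{eq:gibbsvar}
\cH(t)=\max_q\Big\{\frac1{4\lambda}\int|g_t|^2dq-\tau\Ent(q|\gamma^w)\Big\},
\end{equation}
and the maximum is attained at the $w$-marginal of $\nu_t$. Since $\bar\beta_t=-g_t/2\lambda$, we deduce from \eqref{eq:mean} that
\[
\cH(t)\le\lambda\int|\bar\beta_t|^2d\nu_t\le\tau\Ent(\nu_t|\gamma_t).
\]
Averaging over $t$ and using $\cR\ge0$ gives $\cH(T)\le F(\nu)/T$. Now apply \eqref{eq:gibbsvar} at $t=T$.
\end{proof}

Put $A:=1+\sigma^2\log(1/\lambda)$, so that $\eps^2=\lambda A$. Until the end of the proof of Corollary \ref{cor:anneal}, constants do not depend on $\lambda\le\frac12$ or $\sigma\le\sigma_0$.

\begin{lem}\label{lem:sup}
Let $\nu$ be an equilibrium with $F(\nu)\le MA$. Then $\bar g:=\sup_{[-1,1]^n}|g_T|$ satisfies $\bar g\le C(M)(\eps+\sigma\sqrt\eps)$. For the squared loss, $\bar g\le C(M)\eps$.
\end{lem}

\begin{proof}
Put $\mathsf L:=1+\E[|P_T|(1+|X_T|)]$. On $[-2,2]^n$ the function $g_T$ is Lipschitz with constant $C\mathsf L$. Given $v\in[-1,1]^n$, let $q$ be uniform on $v+[-r,r]^n$ with $r:=\lambda/\mathsf L$. Then
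\[
\tau\Ent(q|\gamma^w)=n\tau\log\frac1{2r}+\lambda\int|w|^2dq+\frac{n\tau}2\log\frac{\pi\tau}\lambda\le C(A+\sigma^2\log\mathsf L).
\]
By Proposition \ref{prop:ham},
\[
|g_T(v)|^2\le2\int|g_T|^2dq+C(r\mathsf L)^2\le C\lambda(A+\sigma^2\log\mathsf L).
\]
For the squared loss, $\mathsf L\le C(1+\cR(\nu))\le CA$, so the right side is at most $C\eps^2$. In general $\mathsf L\le C(1+\sup_z|X_T|)^2$, so \eqref{eq:length} gives $\log\mathsf L\le C(1+\sqrt{A/\lambda})$. The right side is then at most $C(\eps^2+\sigma^2\eps)$.
\end{proof}

\subsection{Near-Optimality}

We first recall the classical argument showing that $\cB$ is dense in $C(\cZ;\R^d)$. No derivative of $\varphi$ vanishes identically, so by analyticity there is $u_0\in(-1,1)$ at which none vanishes. Suppose a finite signed measure on $\cZ$ annihilates $z\mapsto\varphi(u\cdot z+u_0)$ for all $u\in[-1,1]^{d'}$. Differentiating at $u=0$ shows that all its moments vanish, so it is zero. Density follows from the Hahn--Banach theorem.

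\begin{proof}[Proof of Theorem \ref{thm:NN}]
The time $S$ and the bound on the drift in Step 1 of the proof of Theorem \ref{thm:well} can be chosen independently of $(\lambda,\sigma)$. By \eqref{eq:smooth},
\[
F(\nu^S)=\cR(\nu^S)+\lambda\mm(\nu^S)+\tau\int_0^T\Ent(\nu^S_t)dt+\frac{mT\tau}2\log\frac{\pi\tau}\lambda\le C+\frac{mT\tau}2\log\frac1{4\lambda S}\le CA .
\]
By Theorem \ref{thm:well} and \eqref{eq:lip}, it therefore suffices to prove the stated bounds for an arbitrary equilibrium $\nu$ with $F(\nu)\le CA$. The limits in (ii) and (iii) exist by Theorem \ref{thm:analytic}.

Let $\bar g$ be as in Lemma \ref{lem:sup}. Choosing inner weights of the form $w=(0,u)$ gives
\begin{equation}\label{eq:test1}
|\E[P_T\cdot\zeta(Z)]|\le\|\zeta\|_\cB\,\bar g,\qquad\zeta\in\cB .
\end{equation}
Choosing $w=(\pm e_i,0)$, where $(e_i)$ is the canonical basis of $\R^d$, gives
\begin{equation}\label{eq:test2}
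|\E[P_T\cdot\varphi(\pm X_T)]|\le d\,\bar g,
\end{equation}
with $\varphi$ acting coordinatewise.

(i) Here $X_T=\varphi(X_T)-\varphi(-X_T)$. Since $G$ is convex and $P_T=\nabla_xG(X_T,Z)$,
\[
\cR(\nu)-\E G(\zeta(Z),Z)\le\E[P_T\cdot(X_T-\zeta(Z))]\le(2d+\|\zeta\|_\cB)\,\bar g .
\]
With Lemma \ref{lem:sup}, this is the stated bound. The class $\cB$ is dense in $L^2({\rm Law}(Z))$, and $\zeta\mapsto\E G(\zeta(Z),Z)$ is continuous on that space. So $\inf_{\zeta\in\cB}\E G(\zeta(Z),Z)=\cR^*$. Since $\eps\to0$ as $\lambda\to0$, uniformly in $\sigma\le\sigma_0$, the last assertion follows.

(ii) Now $P_T=X_T-f(Z)$. Fix $\delta>0$. As $\varphi$ is strictly increasing, there is $c>0$ such that
\[
(x-u)(\varphi(x)-\varphi(u))\ge c(|x-u|-\delta)\qquad\text{for }x\in\R,\ |u|\le\sup|f| .
\]
Choose $\zeta\in\cB$ whose coordinates are uniformly within $c/2$ of those of $\varphi(f)$. Writing $|\cdot|_1$ for the $\ell^1$ norm, and using \eqref{eq:test1} and \eqref{eq:test2},
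\[
\frac c2\,\E|P_T|_1\le cd\delta+\E\big[P_T\cdot(\varphi(X_T)-\zeta(Z))\big]\le cd\delta+(d+\|\zeta\|_\cB)\,\bar g .
\]
Let $\lambda\to0$ and then $\delta\to0$.

(iii) If $\cZ$ is finite, the dense subspace $\cB$ is all of $C(\cZ;\R^d)$, and $\|\cdot\|_\cB$ is a norm on this finite-dimensional space. Taking $\zeta=P_T$ in \eqref{eq:test1} gives $\E|P_T|^2\le C\bar g\,(\E|P_T|^2)^{1/2}$; here we discard points of $\cZ$ of probability zero. Hence $\cR(\nu)=\frac12\E|P_T|^2\le C\eps^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anneal}]
The measure $\gamma$ is the same at all stages. The energy of stage $j$ is $F_j=\cR+2^{-j}\tau_0\Ent(\cdot|\gamma)$, with $\tau_0=\sigma_0^2/2$. Since $F_{j+1}\le F_j$, the current energy is bounded after time $1$, uniformly in the stage. By the preceding proof there are $\delta_j\to0$ such that stage $j$, if run long enough, reaches $\cR\le\cR^*+\delta_j$. End it at such a time, after a duration of at least $1$.

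Let $E_j$ be the value of $F_j-\cR^*$ at the end of stage $j$. Since $F_{j+1}=\frac12(F_j+\cR)$, throughout stage $j+1$ we have
\[
0\le\cR-\cR^*\le F_{j+1}-\cR^*\le\tfrac12(E_j+\delta_j).
\]
In particular $E_{j+1}\le\frac12(E_j+\delta_j)$. So $E_j\to0$ and $\cR(\nu^s)\to\cR^*$.
\end{proof}

\subsection{Non-Optimal Limits}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We drop the argument $z=0$. Under the control $\gamma$ the state does not move, so $F(\gamma)=0$. Since $F\ge\tau\Ent(\cdot|\gamma)$, this is the unique optimal control.

Put $K(x):=\int\psi(x,w)^2\gamma^w(dw)$. Softplus dominates $u\mapsto\max(u,0)$. Integrating over $[-1,1]^n$ only and using the symmetry $w\mapsto-w$, we get $K(x)\ge c_1|x|^2$, where $c_1>0$ depends only on $\sigma^2/\lambda$. For $|j|\le N$ let
\[
\xi_t:=\varrho\big(\cos(2\pi jt/T),\sin(2\pi jt/T)\big).
\]
Define a control $\nu^{(j)}$ as follows. Under $\nu^{(j)}_t$, the variable $w$ has law $\gamma^w$. Given $w$, the variable $\beta$ is Gaussian with covariance $\frac\tau{2\lambda}I$ and mean $\dot\xi_t\,\psi(\xi_t,w)/K(\xi_t)$. Then $\int\beta\psi(\xi_t,w)\,d\nu^{(j)}_t=\dot\xi_t$, so the state is $X=\xi$ and the risk is $0$. Hence
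\[
F(\nu^{(j)})=\lambda\int_0^T\frac{|\dot\xi_t|^2}{K(\xi_t)}dt\le\frac{4\pi^2j^2\lambda}{c_1T}<e_0:=\frac{4\pi^2(N+1)^2\lambda}{c_1T}.
\]

Neither $e_0$ nor $C_0$ depends on $\varrho$. Choose $\varrho$ so that
\[
\log(1+\varrho)>C_0\sqrt{Te_0/\lambda}\qquad\text{and}\qquad\varrho>\sqrt{2e_0}.
\]
For fixed $\sigma^2/\lambda$, one choice serves for all $\lambda\le1$. Let $F(\nu)<e_0$. By \eqref{eq:length}, the path $X$ avoids the origin. Also $|X_T-X_0|<\sqrt{2e_0}<\varrho$, so the segment from $X_T$ to $X_0$ avoids the origin. The loop formed by the path and the segment thus has a winding number around $0$. By \eqref{eq:lip}, this number is locally constant on $\{F<e_0\}$ for the distance $\cW$.

Let $\mathcal O_j$ be the set where it equals $j$. This set is relatively open and closed in $\{F<e_0\}$, and it contains $\nu^{(j)}$. A solution started in $\mathcal O_j$ is continuous and has decreasing energy, so it stays in $\mathcal O_j$. By Theorem \ref{thm:analytic} it converges to an equilibrium with $F<e_0$, which therefore lies in $\mathcal O_j$. Since $\gamma\in\mathcal O_0$, the sets $\mathcal O_j$ with $1\le|j|\le N$ have the required properties.
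\end{proof}

\begin{rem}\label{rem:trunc}
In \eqref{eq:net}, replace $\beta$ by $\ell_M(\beta)$, where $\ell_M$ is odd, $1$-Lipschitz, bounded together with its derivatives, and equal to the identity on the ball of radius $M$. By Talagrand's inequality for the Gaussian measure, \eqref{eq:mean} holds for the conditional mean of $\ell_M(\beta)$. So \eqref{eq:length} is unchanged. As $M\to\infty$, the state under $\nu^{(j)}$ converges uniformly to $\xi$. The proof above therefore goes through for large $M$.

The reachable states now form a bounded set. After cutting off $\phi$ and $G$ outside a large ball, the model satisfies Assumptions 3.1, 3.3, 3.10 and 3.13 of \cite{HKR}. It has non-optimal invariant measures, so the smallness condition in \cite[Corollary 3.14]{HKR} cannot be removed.
\end{rem}

\end{document}
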